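\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\sumh}{\sideset{}{^h}\sum}
\newcommand{\E}{\mathbb{E}}
\newcommand{\brac}[1]{\langle#1\rangle}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The fourth moment of holomorphic Hecke cusp forms]{A short proof of the sharp bound for the fourth moment of holomorphic Hecke cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zenz's theorem that the fourth moment of holomorphic Hecke cusp forms is bounded, assuming the Riemann Hypothesis for the relevant triple product $L$-functions. Harper's decomposition into good and exceptional sets is replaced by a single identity, obtained by differentiating a truncated Euler product with respect to its range of primes.
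\end{abstract}

\maketitle

\section{Introduction}

Berry's random wave model \cite{Ber77} suggests that Hecke cusp forms of large eigenvalue or weight have Gaussian value distribution. The fourth moment is a natural test of this prediction, since Watson's formula \cite{Wat02} expresses it as an average of central values of $L$-functions.

For Maass forms, Buttcane and Khan \cite{BK17} obtained the predicted asymptotic from the Generalized Lindel\"of Hypothesis, and a recent preprint of Zhu \cite{Zhu26} removes the hypothesis. For holomorphic forms of weight $k$, Blomer, Khan and Young \cite{BKY13} proved unconditionally that the fourth moment is $O(k^{1/3+\epsilon})$. Zenz \cite{Zen21} showed that it is $O(1)$ under the \textit{Riemann Hypothesis} (RH) for certain triple product and symmetric square $L$-functions.

Zenz's proof follows Harper's refinement \cite{Har13} of Soundararajan's method \cite{Sou09}. The primes are cut into blocks, the family is partitioned according to the first block on which a Dirichlet polynomial is large, and each part is handled with Taylor expansions and high moments. Squares of primes require a second partition, and one exceptional set requires a separate bound for the second moment of the $L$-values. Harper's scheme remains the standard route to sharp conditional moment bounds (see for instance \cite{DKM26}), and we know of no earlier proof of Zenz's theorem that avoids it.

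Here we give a proof with none of these steps. We bound the square root of every central value by one integral of short Dirichlet polynomials, and then take mean squares.

Let $\Gamma=\SL_2(\mathbb Z)$ act on the upper half plane $\mathbb H$, and let $B_k$ be a Hecke basis of the cusp forms of weight $k$ for $\Gamma$. For $f\in B_k$ we put $F(z)=y^{k/2}f(z)$ and scale $f$ so that
\[
\brac{F,F}=\int_{\Gamma\backslash\mathbb H}|F(z)|^2\,\frac{dx\,dy}{y^2}=1.
\]

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $k$ be a sufficiently large even integer, let $f\in B_k$, and assume RH for $L(s,f\times f\times g)$ for all $g\in B_{2k}$. Then
\[
\int_{\Gamma\backslash\mathbb H}|f(z)|^4y^{2k}\,\frac{dx\,dy}{y^2}\le C.
\]
\end{thm}

This is \cite[Theorem 1.1]{Zen21}, except that RH for $L(s,\sym^2f)$ is not assumed. The classical zero-free region suffices in its place.

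\section{Notation}

The weight $k$ is always large. The constants implied by $O$, $\ll$ and $\asymp$ are absolute. The letter $p$ denotes a prime, and \emph{the letter $q$ denotes a prime or the square of a prime}. We write $1_P$ for the indicator of a statement $P$. We freely use Mertens' estimates
\[
\sum_{p\le x}\frac{\log p}{p}\ll\log x,\qquad \sum_{p\le x}\frac1p=\log\log x+O(1)\qquad(x\ge2).
\]

\section{$L$-functions}

We record the standard facts that we need. By Deligne's theorem, the normalized Hecke eigenvalues of $f$ satisfy $\lambda_f(p)=\alpha_f(p)+\alpha_f(p)^{-1}$, where $\alpha_f(p)=e^{i\theta_f(p)}$ and $\theta_f(p)\in[0,\pi]$. In particular $\lambda_f(p^2)=\lambda_f(p)^2-1\in[-1,3]$. Put $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$.

The function $L(s,\sym^2f)$ has local roots $\alpha_f(p)^2,1,\alpha_f(p)^{-2}$ and gamma factor
\[
\Gamma_{\mathbb R}(s+1)\Gamma_{\mathbb R}(s+k-1)\Gamma_{\mathbb R}(s+k).
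\]
For $g\in B_{2k}$, the function $L(s,f\times f\times g)$ has the eight local roots $\alpha_f(p)^{\pm1}\alpha_f(p)^{\pm1}\alpha_g(p)^{\pm1}$. Its gamma factor is $\prod_j\Gamma_{\mathbb R}(s+\kappa_j)$, where the $\kappa_j$ are
\begin{equation}\label{kappa}
2k-\tfrac32,\quad 2k-\tfrac12,\quad k-\tfrac12,\quad k-\tfrac12,\quad k+\tfrac12,\quad k+\tfrac12,\quad \tfrac12,\quad\tfrac32 .
\end{equation}
Both completed $L$-functions are entire of order one and invariant under $s\mapsto1-s$ (see \cite{Shi75}, \cite{Gar87} and \cite[Chapter 5]{IK04}). Unconditionally, every nontrivial zero $\rho$ of $L(s,\sym^2f)$ satisfies
\begin{equation}\label{zerofree}
|1-\rho|\gg 1/\log k .
\end{equation}
This follows from \cite[Theorem 5.44]{IK04} and \cite{GHL94}; see \cite[Section 2]{HS10}.

Finally, the harmonic average of a function $A$ on $B_{2k}$ is
\[
\sumh_{g\in B_{2k}}A(g):=\frac{2\pi^2}{2k-1}\sum_{g\in B_{2k}}\frac{A(g)}{L(1,\sym^2g)} .
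\]
Its weights are positive.

\section{Relation to $L$-functions and Heuristics}

This section is only motivation. By Watson's formula, the theorem amounts to the bound
\begin{equation}\label{goal}
\sumh_{g\in B_{2k}}L(1/2,f\times f\times g)\ll L(1,\sym^2f)^2 .
\end{equation}
Up to a normalizing factor that we ignore for now, Soundararajan's inequality says that
\[
L(1/2,f\times f\times g)^{1/2}\ll k^{3/t}E_t(g)\qquad\text{for every }t,
\]
where $E_t$ is an Euler product over the primes up to $e^t$. The Dirichlet series of $E_t$ is too long to average over $g$. We can average its truncation $S_t$ to $n\le\sqrt k$, but for an individual $g$ there is no reason for $S_t(g)/E_t(g)$ to be close to $1$.

This ratio does equal $1$ for small $t$, when the product is empty, so we follow it as $t$ grows. Its derivative is $-R_t/E_t$, where $R_t=(\log E_t)'S_t-S_t'$. The denominator $E_t$ is exactly what is needed to cancel the central value, at a cost of $k^{3/t}$. The numerator $R_t$ is again a short Dirichlet polynomial. It would vanish had we not truncated, so it is supported on $e^t$-smooth integers near the cutoff. Such integers are rare, and Rankin's trick saves a factor $k^{-4/t}$, which outweighs the cost.

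\begin{remark}
Using Soundararajan's inequality at many lengths, and paying for the short lengths by rarity, is Harper's idea \cite{Har13}. Pointwise inequalities between $L$-values and short Dirichlet polynomials, built from blocks of primes, appear in the work of Radziwi\l\l{} and Soundararajan \cite{RS15} and of Heap, Radziwi\l\l{} and Soundararajan \cite{HRS19}. Our identity \eqref{identity} may be viewed as a continuous relative of the Buchstab-type identities behind the fundamental lemma of the sieve. We have not seen it used for moments of $L$-functions.
\end{remark}

\section{Proof of Theorem 1.1}

We start from the same two published results as \cite{Zen21}, namely Watson's formula and Soundararajan's inequality.

\begin{lem}\label{Watson}
The values $L(1/2,f\times f\times g)$ are non-negative, and
\[
\int_{\Gamma\backslash\mathbb H}|f(z)|^4y^{2k}\,\frac{dx\,dy}{y^2}=\frac{\pi}{4L(1,\sym^2f)^2}\ \sumh_{g\in B_{2k}}L(1/2,f\times f\times g).
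\]
\end{lem}

\begin{proof}
Put $G(z)=y^kg(z)$. Watson's formula \cite[Theorem 3]{Wat02}, in the form given in \cite[Section 2.3]{BKY13}, states that
\[
|\brac{F^2,G}|^2=\frac{\pi^3}{2(2k-1)}\,\frac{L(1/2,f\times f\times g)}{L(1,\sym^2f)^2L(1,\sym^2g)} .
\]
Sum over $g\in B_{2k}$ and apply Parseval's identity to $f^2$.
\end{proof}

Let $w(u)=e^{-u}\max(1-u,0)$, and define
\[
a(p)=\frac{\lambda_f(p)^2}{2\sqrt p},\qquad a(p^2)=\frac{(\lambda_f(p)^2-2)^2}{4p},
\]
so that $0\le a(q)\le 2/\sqrt q$. For $t\ge\log2$ put
\[
c_t(q)=a(q)\,w\Big(\frac{\log q}{t}\Big),\qquad \mu_t=\sum_pc_t(p^2).
\]
The next lemma is our only use of RH.

\begin{lem}\label{Sound}
Assume RH for $L(s,f\times f\times g)$. Then for all $t\ge\log 2$,
\[
L(1/2,f\times f\times g)^{1/2}\ll k^{3/t}e^{-\mu_t}\exp\Big(\sum_qc_t(q)\lambda_g(q)\Big).
\]
\end{lem}

\begin{proof}
We use Chandee's version \cite[Theorem 2.1]{Cha09} of Soundararajan's inequality, with $\lambda=1$ and $x=e^t$. Suppose that $L(s)$ is an $L$-function of degree $d$ and conductor $1$, with local roots $\alpha_j(p)$ and gamma shifts $\kappa_j\ge0$, whose completion is entire and satisfies RH. The inequality states that for $t\ge2$,
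\[
\log|L(1/2)|\le\Re\sum_p\sum_{\ell\ge1}\frac{\sum_j\alpha_j(p)^\ell}{\ell p^{\ell/2}}\,w\Big(\frac{\log p^\ell}{t}\Big)+\frac1t\sum_{j=1}^d\log\frac{1+2\kappa_j}{4\pi}+O(d).
\]
For the triple product, the last sum is at most $6\log k$ by \eqref{kappa}. The terms with $\ell=1$ and $\ell=2$ equal $2c_t(p)\lambda_g(p)$ and $2c_t(p^2)(\lambda_g(p^2)-1)$ respectively, and those with $\ell\ge3$ contribute $O(1)$ in total. This proves the lemma for $t\ge2$. For $\log2\le t\le2$, both $\mu_t$ and the sum over $q$ are bounded and $k^{3/t}\ge k^{3/2}$, so the claim follows from the case $t=2$.
\end{proof}

\subsection{The Random Model}

We use the usual Sato--Tate model for Hecke eigenvalues. Give $\Omega=\prod_p[0,\pi]$ the product of the probability measures $\frac2\pi\sin^2\theta_p\,d\theta_p$, write $\E$ for expectation, and let
\[
X_n=\prod_{p^j\|n}\frac{\sin((j+1)\theta_p)}{\sin\theta_p}.
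\]
These functions are orthonormal, $X_1=1$, and they obey the Hecke relations
\begin{equation}\label{Hecke}
X_mX_n=\sum_{d\mid(m,n)}X_{mn/d^2}.
\end{equation}
For a continuous function $A\colon\Omega\to\mathbb R$ we put
\[
\widehat A(n)=\E[AX_n],\qquad \|A\|=(\E[A^2])^{1/2},
\]
and we write $A(g)$ for the value of $A$ at the point $(\theta_g(p))_p$. Thus $X_n(g)=\lambda_g(n)$. A \emph{polynomial of length $N$} is a real linear combination of the $X_n$ with $n\le N$. By \eqref{Hecke}, a product of polynomials of lengths $N_1$ and $N_2$ has length $N_1N_2$, and it has non-negative coefficients if both factors do.

\begin{lem}\label{Petersson}
If $P$ is a polynomial of length $k^{3/4}$, then
\[
\sumh_{g\in B_{2k}}P(g)^2\ll\|P\|^2 .
\]
\end{lem}

\begin{proof}
The Petersson formula, in the form of \cite[Lemma 2.1]{RS06}, gives
\[
\sumh_{g\in B_{2k}}\lambda_g(m)\lambda_g(n)=1_{m=n}+O(e^{-k})\qquad(mn\le k^2/10^4).
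\]
Expand the square. The diagonal gives $\|P\|^2$, and by Cauchy--Schwarz the error terms give $O(k^{3/4}e^{-k}\|P\|^2)$.
\end{proof}

\subsection{Setup}

From now on $T=\frac14\log k$ and $\log2\le t\le T$. Define
\[
D_t=\sum_qc_t(q)X_q,\qquad E_t=e^{D_t},\qquad S_t=\sum_{n\le\sqrt k}\widehat{E_t}(n)X_n,\qquad R_t=D_t'S_t-S_t' .
\]
Here $'$ means differentiation in $t$. Only finitely many $q$ occur, and each $c_t(q)$ is continuous and piecewise $C^1$ in $t$. At its one corner, $t=\log q$, we take the right derivative. Hence $D_t$ and $S_t$ are continuous and piecewise $C^1$ in $t$, and differentiating under the expectation gives
\begin{equation}\label{Sprime}
S_t'=\sum_{n\le\sqrt k}\widehat{D_t'E_t}(n)X_n .
\end{equation}
Since $D_t'$ has length $e^t\le k^{1/4}$, both $S_t$ and $R_t$ are polynomials of length $k^{3/4}$.

The following inequality is the heart of the proof.

\begin{lem}\label{pointwise}
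Let $g\in B_{2k}$ and assume RH for $L(s,f\times f\times g)$. Then
\[
L(1/2,f\times f\times g)^{1/2}\ll e^{-\mu_T}|S_T(g)|+\int_{\log2}^Tk^{3/t}e^{-\mu_t}|R_t(g)|\,dt .
\]
\end{lem}

\begin{proof}
At $t=\log2$ we have $D_t=0$, and so $S_t=E_t=1$. Moreover $(S_t/E_t)'=-R_t/E_t$. Integrating, we obtain
\begin{equation}\label{identity}
1=\frac{S_T(g)}{E_T(g)}+\int_{\log2}^T\frac{R_t(g)}{E_t(g)}\,dt .
\end{equation}
Multiply this by $L(1/2,f\times f\times g)^{1/2}$. By Lemma \ref{Sound},
\[
L(1/2,f\times f\times g)^{1/2}/E_t(g)\ll k^{3/t}e^{-\mu_t}
\]
for each $t$. Since $k^{3/T}=e^{12}$, the lemma follows.
\end{proof}

\subsection{Main Estimate -- Treating $S_t$ and $R_t$}

Both polynomials are controlled by the single Euler product
\[
M_t=\exp\Big(\sum_{q\le e^t}a(q)q^{16/t}X_q\Big).
\]
The comparison is Rankin's trick, adapted to the Hecke relations.

\begin{lem}\label{Rankin}
For every $n\ge1$, the numbers $\widehat{E_t}(n)$ and $t\,\widehat{D_t'E_t}(n)$ both lie between $0$ and $n^{-16/t}\widehat{M_t}(n)$.
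\end{lem}

\begin{proof}
For $q\le e^t$ and $u=(\log q)/t$ we have
\[
c_t(q)=a(q)e^{-u}(1-u)\ge0,\qquad tc_t'(q)=a(q)e^{-u}u(2-u)\ge0 .
\]
Their sum is $b(q):=a(q)e^{-u}(1+u-u^2)\le a(q)$. Let $B=D_t+tD_t'=\sum_{q\le e^t}b(q)X_q$. In the uniformly convergent expansion
\[
e^B=\sum_{r,s\ge0}\frac{D_t^r\,(tD_t')^s}{r!\,s!}
\]
every term is a polynomial with non-negative coefficients. The terms with $s=0$ add up to $E_t$, and those with $s=1$ add up to $tD_t'E_t$. So the two numbers in the lemma lie between $0$ and
\[
\widehat{e^B}(n)=\sum_{r\ge0}\frac1{r!}\sum_{q_1,\dots,q_r\le e^t}b(q_1)\cdots b(q_r)\,\E[X_{q_1}\cdots X_{q_r}X_n].
\]
By \eqref{Hecke}, each expectation is non-negative and vanishes unless $n\le q_1\cdots q_r$. The sum can therefore only increase if we replace $b$ by $a$ and insert the factor $(q_1\cdots q_r/n)^{16/t}$. This turns it into $n^{-16/t}\widehat{M_t}(n)$.
\end{proof}

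\begin{lem}\label{norms}
We have $\|S_t\|\le\|M_t\|$ and $\|R_t\|\le t^{-1}k^{-4/t}\|M_t\|$.
\end{lem}

\begin{proof}
The first bound follows from Lemma \ref{Rankin} and Bessel's inequality. For the second, fix $n$ and use \eqref{Hecke} to write
\[
D_t'X_n=\sum_{m\le nk^{1/4}}\gamma(m)X_m,\qquad\gamma(m)\ge0 .
\]
Then $\widehat{D_t'A}(n)=\sum_m\gamma(m)\widehat A(m)$ for every $A$. Applying this with $A=S_t$ and $A=E_t$, and recalling \eqref{Sprime}, we find that
\[
\widehat{R_t}(n)=\sum_{m\le nk^{1/4}}\gamma(m)\widehat{E_t}(m)\big(1_{m\le\sqrt k}-1_{n\le\sqrt k}\big).
\]
If $n\le k^{1/4}$, both indicators equal $1$, and so $\widehat{R_t}(n)=0$. If $n>k^{1/4}$, Lemma \ref{Rankin} gives
\[
|\widehat{R_t}(n)|\le\sum_m\gamma(m)\widehat{E_t}(m)=\widehat{D_t'E_t}(n)\le t^{-1}k^{-4/t}\widehat{M_t}(n).
\]
Square, sum over $n$, and use Bessel's inequality again.
\end{proof}

\subsection{Technical Lemmas}

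It remains to compare $\|M_t\|$ with $L(1,\sym^2f)$. This takes two routine computations.

\begin{lem}\label{Euler}
We have
\[
e^{-\mu_t}\|M_t\|\ll\frac{\log k}{t}\exp\Big(\sum_{p\le k}\frac{\lambda_f(p^2)}{p}\Big).
\]
\end{lem}

\begin{proof}
Write $M_t=\prod_{p\le e^t}e^{Y_p}$, where $Y_p$ collects those terms in the exponent for which $q$ is a power of $p$. The $Y_p$ are independent and have mean zero. Since $q^{16/t}\le e^{16}$ for $q\le e^t$, we have $Y_p\ll p^{-1/2}$ and $\E[Y_p^2]=a(p)^2p^{32/t}+O(p^{-2})$. Hence
\[
\E[e^{2Y_p}]=1+2\E[Y_p^2]+O(p^{-3/2})=1+2a(p)^2+O\Big(\frac{\log p}{tp}+\frac1{p^{3/2}}\Big).
\]
Taking the product over $p\le e^t$ gives $\log\|M_t\|\le\sum_{p\le e^t}a(p)^2+O(1)$. Next, $w(u)\ge1-2u$ for all $u\ge0$, so
\[
\mu_t\ge\sum_{p\le e^t}a(p^2)\Big(1-\frac{4\log p}{t}\Big)=\sum_{p\le e^t}a(p^2)+O(1).
\]
Finally, $a(p)^2-a(p^2)=\lambda_f(p^2)/p\ge-1/p$. Therefore
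\[
\log\|M_t\|-\mu_t\le\sum_{p\le e^t}\frac{\lambda_f(p^2)}p+O(1)\le\sum_{p\le k}\frac{\lambda_f(p^2)}p+\log\frac{\log k}{t}+O(1).\qedhere
\]
\end{proof}

We claim no novelty for the next lemma. Holowinsky and Soundararajan \cite[Lemma 2]{HS10} prove the lower bound up to a factor $(\log\log k)^3$ and remark that this factor is extraneous. The lower bound for Maass forms is in \cite[Lemma 2.1]{Zhu26}.

\begin{lem}\label{sym}
Unconditionally,
\[
L(1,\sym^2f)\asymp\exp\Big(\sum_{p\le k}\frac{\lambda_f(p^2)}{p}\Big).
\]
\end{lem}

\begin{proof}
Write $L(s)=L(s,\sym^2f)$ and $\eta=1/\log k$, and let $1\le\sigma\le1+\eta$. The Hadamard factorization \cite[Theorem 5.6]{IK04} and Stirling's formula give
\[
\frac{L'}{L}(\sigma)=Z(\sigma)+O(\log k),\qquad Z(\sigma):=\sum_\rho\frac{\sigma-\Re\rho}{|\sigma-\rho|^2},
\]
where $\rho$ runs over the nontrivial zeros. Every term of $Z(\sigma)$ is non-negative. By Deligne's bound, $|\frac{L'}{L}(1+\eta)|\le-3\frac{\zeta'}{\zeta}(1+\eta)\ll\log k$, and so $Z(1+\eta)\ll\log k$.

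By \eqref{zerofree} we have $|\sigma-\rho|\ge|1-\rho|\gg\eta$, whence $|1+\eta-\rho|\ll|\sigma-\rho|$. Comparing term by term gives $Z(\sigma)\ll Z(1+\eta)$. Thus $L'/L\ll\log k$ throughout $[1,1+\eta]$, and
\[
\log L(1)=\log L(1+\eta)+O(1)=\sum_p\frac{\lambda_f(p^2)}{p^{1+\eta}}+O(1).
\]
The lemma follows, since $\sum_{p\le k}(1-p^{-\eta})/p$ and $\sum_{p>k}p^{-1-\eta}$ are bounded by Mertens' estimates and partial summation.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Lemmas \ref{Euler} and \ref{sym} show that $e^{-\mu_t}\|M_t\|\ll t^{-1}(\log k)L(1,\sym^2f)$. Take the harmonic $L^2$-norm over $g$ of both sides of Lemma \ref{pointwise}. By Minkowski's inequality, Lemma \ref{Petersson} and Lemma \ref{norms},
\begin{align*}
\Big(\ \sumh_{g\in B_{2k}}L(1/2,f\times f\times g)\Big)^{1/2}
&\ll e^{-\mu_T}\|S_T\|+\int_{\log2}^Tk^{3/t}e^{-\mu_t}\|R_t\|\,dt\\
&\le e^{-\mu_T}\|M_T\|+\int_{\log2}^Tk^{-1/t}e^{-\mu_t}\|M_t\|\,\frac{dt}{t}\\
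&\ll L(1,\sym^2f)\Big(1+\int_0^\infty k^{-1/t}\,\frac{\log k}{t^2}\,dt\Big).
\end{align*}
The substitution $v=(\log k)/t$ shows that the last integral equals $\int_0^\infty e^{-v}\,dv=1$. This proves \eqref{goal}, and Lemma \ref{Watson} gives the theorem.
\end{proof}

\end{document}
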